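\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\bt}{\boxtimes}
\newcommand{\ot}{\otimes}
\newcommand{\uuPic}{\mathbf{Pic}}
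\newcommand{\Vect}{\mathrm{Vect}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Mantle}{Mantle}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Canonical gauging and iterated mantles]{Canonical gauging and iterated mantles of braided finite tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green and Nikshych proved that an almost non-degenerate braided fusion category in characteristic $0$ is a canonical gauging of a reductive category, its mantle. We find the optimal form of this theorem for all braided finite tensor categories over an algebraically closed field. Every such category is built from a reductive one by a canonical tower of gaugings by finite group schemes, and the tower is a complete invariant. One step suffices in characteristic $0$. In odd characteristic two steps suffice and may be necessary. In characteristic $2$ there is no bound.
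\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\B$ be a braided finite tensor category over an algebraically closed field $k$. A Tannakian subcategory $\E=\Rep(G)$ of $\B$ gives a smaller braided category, the {\em localization} $\E'\bt_\E\Vect$, from which $\B$ is recovered by {\em gauging}. For fusion categories in characteristic $0$, the localization at a maximal $\E$ is independent of $\E$ \cite{DGNO}, but the group $G$ is not. Green and Nikshych \cite{GN} removed this ambiguity by localizing at the {\em Tannakian radical} $\Rad(\B)=\Rep(G_\B)$, the intersection of the maximal Tannakian subcategories. They call the result the {\em mantle} of $\B$, and they call a category {\em reductive} if its radical is trivial.

Their main result has two parts \cite[Corollary 4.15 and Theorem 4.18]{GN}. First, the mantle is reductive. Second, if $\B$ is non-degenerate or slightly degenerate, then $G_\B$, the mantle, and a monoidal $2$-functor $G_\B\to\uuPic(\Mantle(\B))$ form a complete invariant of $\B$. Localization is also available for non-semisimple categories \cite{SY}, where it has been used to find canonical representatives of Witt classes \cite{OU}. In this paper we determine what becomes of the theorem of Green and Nikshych when the hypotheses on semisimplicity, on the symmetric center, and on the characteristic are all dropped.

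Sections~\ref{sect prelim} and \ref{sect gauging} set up gauging by a finite group scheme. They adapt arguments given for finite groups by Kirillov \cite{Ki}, M\"uger \cite{Mu}, Etingof, Nikshych and Ostrik \cite{ENO}, and Davydov and Nikshych \cite{DN}, and are included as tools.

In Section~\ref{sect invariant} we show that the second part of the theorem extends to every braided finite tensor category (Theorem~\ref{complete invariant}). The invariant is a crossed braided extension of the mantle. It reduces to a triple as in \cite{GN} whenever the symmetric center has no non-trivial Tannakian subcategory. Taking mantles repeatedly, we present $\B$ as a canonical tower of gaugings of a reductive category. We call the number of steps the {\em depth} of $\B$.

The first part of the theorem says that fusion categories in characteristic $0$ have depth at most $1$. Our main result, Theorem~\ref{depth theorem}, gives the exact bound in general:
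\[
\begin{array}{|l|c|c|c|}
\hline
\text{characteristic of } k & \ 0\ & \text{odd} & 2\\
\hline
\text{supremum of the depth} & 1 & 2 & \infty\\
\hline
\end{array}
\]
The lower bounds hold already for Drinfeld centers, and they persist if the radicals are replaced by any other Tannakian subcategories. In particular, in every positive characteristic there is a non-degenerate category that is not a gauging of any reductive category.

The upper bounds are proved in Section~\ref{sect upper}. The difficulty is that an infinitesimal group scheme need not preserve the radical of a category on which it acts. We control this using a theorem of Coulembier and Etingof \cite{EG} and a bilinear form on $\Ext^1(\be,\be)$.

Section~\ref{sect lower} contains the examples. The first is a finite quantization of the Lie algebra $\mathfrak{sl}_n\ot k[x]/(x^p)$, which has many ideals but no proper non-zero ideal stable under $d/dx$. It is suggested by Block's description of differentiably simple algebras \cite{Bl}. The examples of unbounded depth come from Hopf algebras in Venkatesh's symmetric category in characteristic $2$ \cite{Ve}.

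Finiteness is assumed throughout, and we do not attempt to classify the reductive categories themselves.

\section{Preliminaries}
\label{sect prelim}

The field $k$ is algebraically closed, of any characteristic. Tensor categories and group schemes are finite over $k$. We follow the terminology of \cite{EGNO}.

\subsection{Tensor subcategories}

Tensor subcategories are full and closed under subquotients. The {\em image} of a tensor functor consists of the subquotients of its values, and the functor is {\em surjective} if its image is the whole target. A surjective tensor functor sends projective generators to projective generators. A surjective tensor functor, or an inclusion, between categories of equal Frobenius--Perron dimension is an equivalence \cite[Sections 6.1 and 6.3]{EGNO}.

Let $\D,\F$ be tensor subcategories of a braided tensor category $\B$, and let $\D'$ denote the centralizer of $\D$. By \cite[Lemma 4.8 and Theorem 4.9]{Sh}, we have $\D''=\D\vee\B'$ and
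\begin{align}
\FPdim(\D\vee\F)\FPdim(\D\cap\F)&=\FPdim(\D)\FPdim(\F),\label{dim join}\\
\FPdim(\D)\FPdim(\D')&=\FPdim(\B)\FPdim(\D\cap\B').\label{dim centralizer}
\end{align}
It follows that $\B\cong\D\bt\D'$ if $\D$ is non-degenerate. The center $\Z(\C)$ of a tensor category is non-degenerate of dimension $\FPdim(\C)^2$ and surjects onto $\C$. A braiding on $\C$ embeds it in $\Z(\C)$, and the centralizer is the copy of $\C$ embedded by the reverse braiding.

A braided tensor category is {\em Tannakian} if it has a braided tensor functor to $\Vect$. It is then $\Rep(G)$ for a group scheme $G$. The functor is unique up to isomorphism, and its automorphism group is $G(k)$. We will need the following result of Coulembier and Etingof.

\begin{theorem}[{\cite[Proposition 7.2]{EG}}]
\label{Serre}
If $\operatorname{char}k\neq2$, the largest Tannakian subcategory of a symmetric tensor category is closed under extensions.
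\end{theorem}

\subsection{Actions of group schemes}
\label{sect actions}

Let $R$ range over finite-dimensional commutative $k$-algebras. For a tensor category $\C$, let $\C_R$ be the category of $R$-modules in $\C$, with product $\ot_R$, and put $X_R=X\ot R$. An {\em action} of $G$ on $\C$ is a family of $R$-linear monoidal actions of $G(R)$ on $\C_R$, coherently compatible with base change. We write $O$ for the algebra of functions on $G$ and $\gamma\in G(O)$ for the tautological point.

The equivariantization $\C^G$ contains $\Rep(G)$ as a central subcategory. Conversely, let $\B$ contain $\Rep(G)$ as a central subcategory, and let $A\in\Rep(G)$ be the regular algebra. Then the category $\B_A$ of $A$-modules is a tensor category of dimension $\FPdim(\B)/\dim O$ with an action of $G$. These constructions are mutually inverse, by descent along $\be\to A$; see \cite[Section 3]{BN} and \cite[Section 2.7]{Ge}.

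The forgetful functor $\Res:\C^G\to\C$ corresponds to the free module functor. Let $\Ind$ be its right adjoint and put $T=\Res\circ\Ind$. Then $T(X)$ is the object underlying $\gamma(X_O)$. The functor $T$ is exact and has the following properties.
\begin{enumerate}
\item[(T1)] $X$ is a quotient of $T(X)$, and $T(X\ot Y)$ is a quotient of $T(X)\ot T(Y)$.
\item[(T2)] If $X$ admits an equivariant structure, $T(X)$ is a direct sum of copies of $X$.
\item[(T3)] $T(X)$ has a filtration with quotients of the form $g(X)$, $g\in G(k)$. It splits if $G$ is reduced.
\end{enumerate}
The filtration in (T3) comes from a composition series of the $O$-module $O$.

A tensor subcategory $\cP\subset\C$ is {\em $G$-stable} if $T(\cP)\subset\cP$, or equivalently if each $\cP_R$ is $G(R)$-stable. By (T1), this can be checked on a set of generators closed under duals. The assignments $\cP\mapsto\cP^G$ and $\D\mapsto\D_A$ are inverse bijections between $G$-stable tensor subcategories of $\C$ and tensor subcategories of $\C^G$ containing $\Rep(G)$. Let $\overline{\cP}$ denote the smallest $G$-stable tensor subcategory containing $\cP$.

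\begin{lemma}
\label{saturation}
Let $G$ act on a braided tensor category $\M$, preserving the braiding, and let $\cP\subset\M$ be a tensor subcategory.
\begin{enumerate}
\item[(i)] Centralizers of $G$-stable subcategories are $G$-stable. So a $G$-stable subcategory that centralizes $\cP$ also centralizes $\overline{\cP}$.
\item[(ii)] If $G(k)$ preserves $\cP$, then $\overline{\cP}$ and $\cP$ have the same simple objects. If in addition $G$ is reduced or $\M$ is semisimple, then $\overline{\cP}=\cP$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $X$ centralizes an equivariant object $Y$, then $\gamma(X_O)$ centralizes $\gamma(Y_O)\cong Y_O$, so $T(X)$ centralizes $Y$. By (T1), a $G$-stable subcategory is generated by equivariant objects.

(ii) By (T3), the objects with all composition factors in $\cP$ form a $G$-stable tensor subcategory. In the last two cases the filtration in (T3) splits.
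\end{proof}

\section{Gauging by a finite group scheme}
\label{sect gauging}

\subsection{Crossed braided categories}

\begin{definition}
A {\em $G$-grading} on a tensor category $\C$ is an algebra homomorphism $O\to\End(\id_\C)$, $f\mapsto(f_X)$, such that $f_\be=\varepsilon(f)$ and $f_{X\ot Y}=\sum(f_{(1)})_X\ot(f_{(2)})_Y$. For $g\in G(R)$, the {\em component} $\C_g\subset\C_R$ consists of the objects on which $O$ acts through $g:O\to R$.
\end{definition}

The trivial component $\C_1$ is a tensor subcategory of $\C$. Every $X\in\C$ is an $O$-module by means of the grading, and so defines a homogeneous object $\tilde X\in\C_\gamma$.

Let $\T\subset\C$ be a tensor subcategory with projective generator $P$. The map
\begin{equation}
\label{End injective}
\End(P)\ot_k\End(P)\to\End(P\ot P)
\end{equation}
is injective, so the functions acting by zero on $\T$ form a Hopf ideal. The corresponding subgroup of $G$ is the {\em support} of $\T$. The grading is {\em faithful} if $\C$ has support $G$.

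\begin{definition}
A {\em $G$-crossed braided category} is a tensor category $\C$ with an action of $G$, a $G$-grading such that $h(\C_g)=\C_{hgh^{-1}}$ for $g,h\in G(R)$, and natural isomorphisms
\[
c_{X,Y}:X\ot_RY\to g(Y)\ot_RX,\qquad X\in\C_g,\ Y\in\C_R.
\]
These must be compatible with base change and satisfy, for each $R$, the three axioms of \cite[Definition 8.24.1]{EGNO}: equivariance and the two hexagons.
\end{definition}

\begin{proposition}
\label{crossed}
Equivariantization is an equivalence between $G$-crossed braided categories and braided tensor categories containing $\Rep(G)$.
\end{proposition}
\begin{proof}
We follow \cite{Ki,Mu} and \cite[Theorem 4.44]{DGNO}. Let $\C$ be crossed braided. For $X\in\C$ and $Y\in\C^G$ define
\[
\sigma_{X,Y}:X\ot Y=\tilde X\ot_OY_O\xrightarrow{\ c\ }\gamma(Y_O)\ot_O\tilde X\cong Y_O\ot_O\tilde X=Y\ot X.
\]
Finitely many objects of $\C$ become simultaneously homogeneous over a tensor power of $O$. Hence the three axioms show that $\sigma$ is $G$-equivariant and satisfies both hexagons, so it restricts to a braiding of $\C^G$. For $V\in\Rep(G)$ the map $\sigma_{V,Y}$ is the flip, while
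\begin{equation}
\label{monodromy}
\sigma_{X,V}=\text{flip}\circ\big(\text{the action of }\gamma\in O\ot\End_k(V)\text{ on }X\ot V\big).
\end{equation}

Conversely, let $\B\supset\Rep(G)$ be braided. The half-braidings $c_{V,-}$ make $\Rep(G)$ central, so $\B=\C^G$ with $\C=\B_A$. For $X\in\C$ and $Y\in\B$, the braiding of $\B$ is an $A$-linear map $\sigma_{X,Y}$. The maps $\sigma_{X,V}$ are natural and multiplicative in $V\in\Rep(G)$. By Tannakian duality they have the form \eqref{monodromy} for a unique action of $O$ on $X$. The hexagon in the first variable says that this action is a grading.

Let $X\in\C_g$ and $Y\in\C_R$. The object $T(Y)$ is a module over $\Res(A)=O\ot\be$, with fibre $h(Y)$ at $h\in G(R)$. By the hexagon in the second variable, $\sigma_{X,\Ind(Y)}$ respects this module structure up to translation by $g$. So it maps the fibre at $1$ to the fibre at $g$, and this defines $c_{X,Y}$.

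Every object of $\C_R$ is a quotient of $Y_R$ for some $Y\in\B$. It therefore suffices to check the axioms with such objects in the second variable, where they become the equivariance and the hexagons of $\sigma$. For the same reason $c$ and $\sigma$ determine each other, and an equivariant tensor functor preserves the crossed braided structure if and only if its equivariantization is braided.
\end{proof}

Put $\E=\Rep(G)$, $\B=\C^G$ and $\M=\C_1$. We call $\B$ a {\em gauging} of the braided category $\M$, and $\M$ the {\em localization} of $\B$ at $\E$. By \eqref{monodromy},
\begin{equation}
\label{centralizer of E}
\E'=\M^G\qquad\text{and}\qquad\E\cap\B'=\Rep(G/H),
\end{equation}
where $H$ is the support of $\C$.

\subsection{Central extensions}

A {\em central $G$-extension} of a braided tensor category $\M$ is a faithfully $G$-graded tensor category $\C$ with $\C_1=\M$, together with a braided lift $\M\to\Z(\C)$ of the inclusion. Let $\uuPic(\M_R)$ be the $2$-categorical group of invertible finite $\M_R$-module categories, with relative Deligne products formed using right exact functors. A {\em homomorphism} $F:G\to\uuPic(\M)$ is a family of monoidal $2$-functors $G(R)\to\uuPic(\M_R)$, coherently compatible with base change. When $G$ is a finite group this is an ordinary monoidal $2$-functor, and the next statement is \cite[Theorem 7.12]{ENO} and its non-semisimple version in \cite[Section 8]{DN}.

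\begin{proposition}
\label{Picard}
The following form equivalent $2$-groupoids: homomorphisms $G\to\uuPic(\M)$; central $G$-extensions of $\M$; and faithfully graded $G$-crossed braided categories with trivial component $\M$.
\end{proposition}
\begin{proof}
By the Yoneda lemma, $F$ is determined by the $O$-linear $\M$-module category $\C=F(\gamma)$, and $F(g)=\C_g$. A monoidal structure on $F$ amounts to a right exact monoidal product on $\C$ for which the $O$-linear structure is a grading and $\M=\C_1$ is central, subject to one condition. Namely, the product must identify $\C\bt_\M\C$ with the pullback of $\C$ along the multiplication of $G$. In the coordinates $(gh,h)$ on $G\times G$, this says that
\[
\Phi:\C\bt_\M\C\to\C_O,\qquad X\bt Y\mapsto X\ot\tilde Y,
\]
is an equivalence. We show that this holds if and only if $\C$ is rigid and faithfully graded.

Suppose that $\C$ is rigid and faithfully graded, and let $P$ be a projective generator. Regard $\C_O=\C\bt(O\text{-mod})$ as a tensor category using the coproduct of $O$. Then $Z\bt Y\mapsto Z\ot\tilde Y$ is a tensor functor $\Z(\C)\bt\C\to\C_O$. Its image contains $\C\bt\be$ and $\tilde P$, hence $\tilde P\ot P^*$. By faithfulness, the coevaluation generates a copy of $\be\bt O$ inside $\tilde P\ot P^*$. So the functor is surjective, and $Q\ot\tilde P$ is a projective generator of $\C_O$ for some projective generator $Q$ of $\C$.

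It follows that $\underline{\Hom}(\tilde P,-):\C_O\to\C$ is exact and faithful. By \cite[Theorem 7.10.1]{EGNO}, $\C_O$ is the category of modules in $\C$ over $\Lambda=\underline{\Hom}(\tilde P,\tilde P)$. Now $\Lambda$ is the largest subobject of $P\ot P^*$ on which $f_P\ot\id=\id\ot(f_P)^*$ for all $f\in O$. These equations define the antidiagonal of $G\times G$, so $\Lambda$ is the largest subobject lying in $\M$. Thus $\Lambda$ is also the internal endomorphism algebra of $P$ over $\M$. Hence $\C\cong\M_\Lambda$ and $\C\bt_\M\C\cong\C_\Lambda$. The $\C$-module functor $\Phi$ sends $\be\bt P$ to $\tilde P$ compatibly with the actions of $\Lambda$, so it is an equivalence.

Conversely, suppose that $\Phi$ is an equivalence. A function acting by zero on $\C$ acts by zero on $\C_O$, so the grading is faithful. For rigidity we use adjoints, as in \cite{BJS}. An object $Y$ has a dual on one side if $-\ot Y$ has a right adjoint which is a right exact $\C$-module functor.

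If $Y$ is projective, the $\M$-module functor $\M\to\C$, $M\mapsto M\ot Y$, has a right exact module right adjoint, since $\M$ is rigid. So does the forgetful $\C$-module functor $\C_O\to\C$. Applying $\C\bt_\M-$ to the first and composing with $\Phi$ and the second gives $-\ot Y$. So $Y$ has a dual.

If $Y$ is simple, it lies in $\C_g$ for some $g\in G(k)$. Since $\C_g$ is invertible, its right exact module endofunctors come from $\M$ and have exact right adjoints. One such adjoint is $\underline{\Hom}(Y,-)\ot Y$, so $\underline{\Hom}(Y,-):\C_g\to\M$ is exact. The preceding argument now applies, with $\C\bt_\M\C_g\cong\C$ in place of $\Phi$. Duals on the other side are obtained symmetrically.

Thus projective and simple objects are flat. Computing $\mathrm{Tor}$ by projective resolutions and inducting on length, we see that $\ot$ is biexact. So the cokernel of a map of projectives has duals, namely the kernels of the transposed maps. Hence $\C$ is rigid.

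Finally, let $\C$ be a central extension and $g\in G(R)$. Then $\C_g$ is invertible over $\M_R$, and base change of $\Phi$ shows that multiplication by $\C_g$ on either side is an equivalence onto $\C_R$. Hence both $Y\mapsto(-\ot_RY)$ and $Y\mapsto(Y\ot_R-)$ identify $\C_R$ with the category of right exact $\M_R$-module functors $\C_g\to\C_R$. So there is an object $g(Y)$ with an isomorphism of module functors $c_{-,Y}:-\ot_RY\to g(Y)\ot_R-$, and this pair is unique up to a unique isomorphism. As in \cite{ENO}, uniqueness supplies the action, the axioms, and compatibility with base change. It also shows that there is no other crossed braided structure extending the central one.
\end{proof}

\subsection{Subcategories of a gauging}

Let $\C$ be $G$-crossed braided, and keep the notation $\E,\B,\M$.

\begin{lemma}
\label{image}
Let $\F\subset\B$ be a tensor subcategory, let $\T$ be its image in $\C$, and let $A_0\subset A$ be the regular algebra of $\E\cap\F$. Then $\T$ is $G$-stable and $\T\cong\F_{A_0}$.

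If $\F$ centralizes $\E\cap\F$, then $\T$ inherits from $\F$ a $G$-invariant braiding $b$, with $b_{X,Y}=c_{X,Y}$ for $X\in\T\cap\M$ and $Y\in\T$. In this case the support of $\T$ is a commutative normal subgroup of $G$.
\end{lemma}
\begin{proof}
We have $\T=(\E\vee\F)_A$, which is $G$-stable. The tensor functor $-\ot_{A_0}A:\F_{A_0}\to\T$ is surjective, so it is an equivalence by \eqref{dim join}.

If $\F$ centralizes $A_0$, its braiding descends to $\F_{A_0}$. Every object of $\T$ is a quotient of an object coming from $\F$, and on such objects $b=\sigma$. The invariance of $b$ and its agreement with $c$ follow by naturality.

The support is normal because $\T$ is $G$-stable. For a projective generator $P$ of $\T$, the map $b_{P,P}$ commutes with $f_{P\ot P}$ and interchanges the two actions of $O$ on $P\ot P$. So $\Delta(f)$ and $\Delta^{op}(f)$ act equally, and the support is commutative by the injectivity of \eqref{End injective}.
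\end{proof}

If $\F=\Rep(\Gamma)$ is Tannakian, then so is $(\T,b)$, being the representation category of a normal subgroup of $\Gamma$.

\begin{corollary}
\label{join}
\begin{enumerate}
\item[(i)] Two Tannakian subcategories that centralize each other generate a Tannakian subcategory.
\item[(ii)] If $G$ has no non-trivial commutative normal subgroup, then $\E$ centralizes every symmetric subcategory of $\B$, and every tensor subcategory that meets $\E$ trivially.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), the functor $\E\vee\F\to\T$ is braided and its target is Tannakian. In (ii) the support of $\T$ is trivial, so $\F\subset\M^G=\E'$.
\end{proof}

The next notion is a variant of \cite[Definition 3.9]{GN}.

\begin{definition}
An {\em imprimitivity datum} for $\C$ is a $G$-stable tensor subcategory $\T\not\subset\M$ with a $G$-invariant Tannakian braiding $b$ such that $b_{X,Y}=c_{X,Y}$ for $X\in\T\cap\M$ and $Y\in\T$. If there is none, $\C$ is {\em Tannakian primitive}.
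\end{definition}

\begin{proposition}
\label{primitive}
The category $\C$ is Tannakian primitive if and only if $\E$ centralizes every Tannakian subcategory of $\B$.
\end{proposition}
\begin{proof}
By Lemma~\ref{image}, a Tannakian subcategory not contained in $\E'$ gives an imprimitivity datum.

Conversely, let $(\T,b)$ be a datum. Then $\D=\T^G$ has two braidings: the braiding $\sigma$ of $\B$ and the Tannakian braiding $b$. Consider its subcategories
\[
\cL=\{X\in\D\mid\sigma_{X,-}=b_{X,-}\},\qquad\F=\{Y\in\D\mid\sigma_{-,Y}=b_{-,Y}\}.
\]
Let $\D_\sigma,\D_b\subset\Z(\D)$ be the two copies of $\D$. Since $\D_b'=\D_b$, we have $\cL\cong\D_b\cap\D_\sigma$ and $\F\cong\D_b\cap\D_\sigma'=(\D_b\vee\D_\sigma)'$. So $\FPdim(\F)=\FPdim(\cL)$ by \eqref{dim join} and \eqref{dim centralizer}.

The subcategory $\F$ is Tannakian in $\B$, and $\D\cap\E'\subset\cL$ by hypothesis. If $\F\subset\E'$, then $\F\subset\D\cap\E'\subset\cL$, so the three are equal and contain $\E$. As $b$ is symmetric, $\E$ then centralizes $\D$. This contradicts $\T\not\subset\M$.
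\end{proof}

\section{The canonical tower of a braided tensor category}
\label{sect invariant}

\subsection{Radical and mantle}

The following definitions are those of \cite{GN}, with group schemes in place of groups.

\begin{definition}
The {\em radical} $\Rad(\B)=\Rep(G_\B)$ of a braided tensor category $\B$ is the intersection of its maximal Tannakian subcategories. The localization of $\B$ at $\Rad(\B)$ is its {\em mantle}. We call $\B$ {\em reductive} if $\Rad(\B)=\Vect$.

If $G$ acts on a braided category $\M$, preserving the braiding, let $\Rad^G(\M)$ be the intersection of the maximal $G$-stable Tannakian subcategories. We call $\M$ {\em $G$-reductive} if $\Rad^G(\M)=\Vect$.
\end{definition}

\begin{lemma}
\label{radical}
The radical is the largest Tannakian subcategory that centralizes all Tannakian subcategories. The same holds for $\Rad^G(\M)$ among $G$-stable subcategories.
\end{lemma}
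\begin{proof}
The radical lies in each maximal Tannakian subcategory $\F$, so it centralizes each of them. If a Tannakian subcategory $\E$ centralizes $\F$, then $\E\vee\F$ is Tannakian by Corollary~\ref{join}(i), so $\E\subset\F$. The $G$-stable case is identical.
\end{proof}

\subsection{A complete invariant}

\begin{definition}
A {\em canonical gauging datum} is a pair $(G,\C)$, where $G$ is a group scheme and $\C$ is a Tannakian primitive $G$-crossed braided category whose trivial component is $G$-reductive.
\end{definition}

These data form a $2$-groupoid. A $1$-morphism $(G,\C)\to(\hat G,\hat\C)$ is an isomorphism $i:G\to\hat G$ with an equivalence $J:\C\to\hat\C$ of crossed braided categories along $i$. A $2$-morphism $(i,J)\to(i',J')$ is an element $g\in\hat G(k)$ such that $i'=\ad(g)\circ i$, with an isomorphism $g\circ J\cong J'$ of crossed braided functors.

\begin{theorem}
\label{complete invariant}
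The assignment $(G,\C)\mapsto\C^G$ is a $2$-equivalence from canonical gauging data to the $2$-groupoid of all braided finite tensor categories over $k$. The datum corresponding to $\B$ has $G=G_\B$ and $\C_1=\Mantle(\B)$. In particular, $\Mantle(\B)$ is $G_\B$-reductive.

The grading of $\C$ is faithful if and only if $\B'$ has no non-trivial Tannakian subcategory. In that case the datum is equivalent to a triple
\[
\big(G_\B,\ \Mantle(\B),\ F_\B:G_\B\to\uuPic(\Mantle(\B))\big).
\]
\end{theorem}
\begin{proof}
Let $\C$ be any $G$-crossed braided category and put $\B=\C^G$. By Proposition~\ref{primitive} and Lemma~\ref{radical}, $\C$ is Tannakian primitive if and only if $\Rep(G)\subset\Rad(\B)$. When this holds, the maximal Tannakian subcategories of $\B$ are the equivariantizations of the maximal $G$-stable Tannakian subcategories of $\C_1$. So $\Rad(\B)=\Rad^G(\C_1)^G$. Thus $(G,\C)$ is canonical if and only if $\Rep(G)=\Rad(\B)$.

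By Proposition~\ref{crossed}, a canonical gauging datum is therefore the same as a braided category $\B$ with a fibre functor on $\Rad(\B)$. A $1$-morphism is a braided equivalence with an isomorphism between the fibre functors. Every braided equivalence preserves radicals, so such an isomorphism exists, and any two differ by a unique element of $\hat G(k)$. This is the element recorded by a $2$-morphism. Hence forgetting the fibre functor is a $2$-equivalence.

Every Tannakian subcategory of $\B'$ lies in $\Rad(\B)$. So the remaining statements follow from \eqref{centralizer of E} and Proposition~\ref{Picard}.
\end{proof}

\begin{remark}
In general $\C$ is a central $H$-extension of the mantle, where $H\subset G_\B$ is its support. So it is given by a homomorphism $H\to\uuPic(\Mantle(\B))$ and a compatible extension to $G_\B$ of the resulting action of $H$. This extension cannot be omitted. In characteristic $0$, the non-Tannakian symmetric fusion categories with groups $\mathbb{Z}/4\mathbb{Z}$ and $(\mathbb{Z}/2\mathbb{Z})^2$ both have $G_\B=\mathbb{Z}/2\mathbb{Z}$, $H=1$, and mantle $\mathrm{sVect}$.
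\end{remark}

\subsection{Depth}

Put $\B_0=\B$ and $\B_{j+1}=\Mantle(\B_j)$. Unless $\B_j$ is reductive, the dimension drops by a factor of at least $2$. So some $\B_m$ is reductive, and we call the least such $m$ the {\em depth} of $\B$. By Theorem~\ref{complete invariant}, $\B$ is obtained from $\B_m$ by $m$ canonical gaugings, and this tower is a complete invariant of $\B$.

\begin{theorem}
\label{depth theorem}
Let $\B$ be a braided finite tensor category over $k$.
\begin{enumerate}
\item[(1)] If $\operatorname{char}k=0$, then $\Mantle(\B)$ is reductive. The same holds in any characteristic if $G_\B$ is reduced or $\B$ is semisimple.
\item[(2)] If $\operatorname{char}k$ is odd, then $\Mantle(\Mantle(\B))$ is reductive.
\end{enumerate}
These statements are optimal in the following sense.
\begin{enumerate}
\item[(3)] If $\operatorname{char}k>0$, there is a Drinfeld center none of whose localizations is reductive.
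\item[(4)] If $\operatorname{char}k=2$, then for every $m$ there is a Drinfeld center from which no reductive category can be reached by $m$ successive localizations.
\end{enumerate}
\end{theorem}

Localization at $\Vect$ is allowed in (3) and (4). Depth $1$ occurs in characteristic $0$, for instance for $\Z(\Rep(A_5))$, by Corollary~\ref{join}(ii). So the theorem gives the table in the Introduction. Its proof occupies the remaining two sections.

\section{Upper bounds for the depth}
\label{sect upper}

\subsection{The radical of a $G$-reductive category}

In this subsection $\operatorname{char}k\neq2$, the category $\M$ is $G$-reductive, and $\N=\overline{\Rad(\M)}$.

\begin{lemma}
\label{splitting}
Every simple object of $\N$ lies in $\Rad(\M)$, and $\N$ has no non-trivial $G$-stable symmetric subcategory. In particular, $\N$ is non-degenerate and $\M\cong\N\bt\N'$.
\end{lemma}
\begin{proof}
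The radical is preserved by $G(k)$, so the first claim is Lemma~\ref{saturation}(ii). A $G$-stable symmetric subcategory $\cP\subset\N$ thus has all its simple objects in the Tannakian category $\cP\cap\Rad(\M)$. By Theorem~\ref{Serre}, $\cP$ is Tannakian.

Every $G$-stable Tannakian subcategory of $\M$ centralizes $\Rad(\M)$. By Lemma~\ref{saturation}(i) it centralizes $\N$, and hence $\cP$. So $\cP\subset\Rad^G(\M)=\Vect$. For the last claim take $\cP=\N\cap\N'$.
\end{proof}

\begin{lemma}
\label{no self-extensions}
Every extension of $\be$ by $\be$ in $\Rad(\M)$ splits.
\end{lemma}
\begin{proof}
Let $V=\Ext^1_\N(\be,\be)$, and let $E_\xi$ be the extension with class $\xi\in V$. By naturality, the endomorphism $c^2-\id$ of $E_\xi\ot E_\eta$ vanishes on $\be\ot E_\eta$ and on $E_\xi\ot\be$, and its image lies in their intersection. So it factors as
\[
E_\xi\ot E_\eta\twoheadrightarrow\be\xrightarrow{\ \beta(\xi,\eta)\ }\be\hookrightarrow E_\xi\ot E_\eta.
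\]
The function $\beta$ is bilinear, by naturality applied to pullbacks and pushouts of extensions. It is symmetric, since the braiding conjugates the two double braidings. It vanishes exactly when $E_\xi$ and $E_\eta$ centralize each other.

Let $\A\subset\N$ be generated by all the $E_\xi$. By (T2), $T(E_\xi)$ is an extension in $\N$ of a multiple of $\be$ by a multiple of $\be$. It is therefore a subquotient of a direct sum of objects $E_\eta$, so $\A$ is $G$-stable. By Lemma~\ref{splitting}, $\A\cap\A'=\Vect$. Hence $\beta$ is non-degenerate.

Suppose that $E_\xi\in\Rad(\M)$ with $\xi\neq0$. Then $\beta(\xi,\xi)=0$. Choose $\eta_0$ with $\beta(\xi,\eta_0)=1$ and put $\eta=\eta_0-\frac12\beta(\eta_0,\eta_0)\xi$. Then $\beta(\eta,\eta)=0$, so $E_\eta$ generates a symmetric subcategory, which is Tannakian by Theorem~\ref{Serre}. The radical centralizes it, contradicting $\beta(\xi,\eta)=1$.
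\end{proof}

\subsection{The first and second mantles}

\begin{proof}[Proof of Theorem~\ref{depth theorem}(1) and (2)]
Put $G=G_\B$ and $\M=\Mantle(\B)$. By Theorem~\ref{complete invariant}, $\M$ is $G$-reductive.

(1) Group schemes in characteristic $0$ are reduced. If $\B$ is semisimple then so is $\M$, because $\Res$ sends the projective object $\be$ to a projective object. In all cases $\Rad(\M)$ is $G$-stable by Lemma~\ref{saturation}(ii). By Lemma~\ref{radical} it lies in $\Rad^G(\M)=\Vect$.

(2) Write $\Rad(\M)=\Rep(H)$, with regular algebra $A$, and put $\M_2=\Mantle(\M)\subset\M_A$. By Lemma~\ref{splitting}, $\M_A\cong\N_A\bt\N'$. All simple objects of $\N$ lie in $\Rep(H)$, so $\be$ is the only simple object of $\N_A$. Hence every simple object of $\M_2$ is the free module on an object of $\N'$, and so admits an $H$-equivariant structure.

By (T2), the simple objects of $\Rad(\M_2)$ generate an $H$-stable subcategory. This subcategory is Tannakian and centralizes all Tannakian subcategories of $\M_2$. It is trivial, because $\M_2$ is $H$-reductive. So $\be$ is the only simple object of $\Rad(\M_2)$. Lemma~\ref{no self-extensions}, applied to the $H$-reductive category $\M_2$, now gives $\Rad(\M_2)=\Vect$.
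\end{proof}

\section{Categories with non-reductive mantles}
\label{sect lower}

In this section $\operatorname{char}k=p>0$.

\subsection{An $R$-matrix of finite rank}

Let $U$ be a finite-dimensional vector space over a field, and let $\sR\in\End(U\ot U)$ be an invertible solution of the quantum Yang--Baxter equation. The Faddeev--Reshetikhin--Takhtajan bialgebra $A(\sR)$ is generated by the matrix coefficients $t_{ij}$ of $U$ and has a coquasitriangular form $\rho$ \cite[Section VIII.6]{Ka}. Its dual is a subalgebra of $\prod_m\End(U^{\ot m})$, and $\rho$ acts on $U^{\ot a}\ot U^{\ot b}$ by the usual product of $ab$ copies of $\sR$.

The functionals $\rho(a,-)$ and $\rho(-,a)$, for $a\in A(\sR)$, form bialgebras $D^+$ and $D^-$. They are generated by the elements $l^+_{ij}=\rho(t_{ij},-)$ and $l^-_{ij}=\rho(-,t_{ij})$, respectively. Both have dimension equal to the rank of $\rho$. If this is finite, we say that $\sR$ has {\em finite rank}.

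\begin{lemma}
\label{FRT}
If $\sR$ has finite rank, then $D=D^+D^-$ is a finite-dimensional Hopf algebra with quasitriangular structure $\rho$, and $U$ generates $\Rep(D)$. An action of a group scheme $G$ on $U$ preserving $\sR$ induces an action on the braided category $\Rep(D)$ for which $U$ is equivariant.
\end{lemma}
\begin{proof}
The argument is Radford's \cite{Ra}. The element $\rho\in D^-\ot D^+$ is the canonical element of a duality between these bialgebras. It is invertible, so both have antipodes. The identity $\rho\Delta(h)=\Delta^{op}(h)\rho$ gives the cross relations of the Drinfeld double. Hence $D^+D^-$ is a quotient bialgebra of a finite-dimensional Hopf algebra, and so is a Hopf algebra. It acts faithfully on $\bigoplus_mU^{\ot m}$, so $U$ is a generator. Conjugation by $G$ preserves $\rho$ and the spans of the $l^\pm_{ij}$, which gives the last claim.
\end{proof}

Let $n=2p+1$ and $W=k^n$. For $1\leq i,j\leq n$, write $i\to j$ if $j-i$ is congruent modulo $n$ to one of $1,\dots,p$. For $i\neq j$ exactly one of $i\to j$ and $j\to i$ holds. Put
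\[
r=\sum_{i<j}e_{ij}\ot e_{ji}-\sum_{i\to j}e_{ii}\ot e_{jj}.
\]
Each index has $p$ incoming and $p$ outgoing arrows, so $r\in\mathfrak{sl}_n\ot\mathfrak{sl}_n$ over $k$. Let
\[
O=k[x]/(x^p),\qquad U=W\ot O,\qquad\sR=1+r\,(x_1-x_2)^{p-1},
\]
where $x_a$ denotes multiplication by $x$ in the $a$th tensor factor. The group scheme $G=\alpha_p$ acts on $U$ by translation of $x$ and preserves $\sR$. The square of $(x_1-x_2)^{p-1}$ is zero, so $\sR$ is invertible.

\begin{lemma}
\label{finite rank}
The operator $\sR$ satisfies the quantum Yang--Baxter equation and has finite rank.
\end{lemma}
\begin{proof}
We lift $\sR$ to characteristic $0$. Let $\zeta\in\mathbb{C}$ be a root of unity of order $N=p^2$ and put $\lambda=1-\zeta$. The operator
\[
1+\lambda r=\sum_{i,j}z_{ij}\,e_{ii}\ot e_{jj}+(1-\zeta)\sum_{i<j}e_{ij}\ot e_{ji}
\]
has $z_{ii}=1$ and $\{z_{ij},z_{ji}\}=\{1,\zeta\}$ for $i\neq j$. It is a standard multiparameter $R$-matrix of $GL_n$, and its bialgebra is spanned by ordered monomials in the $t_{ij}$ \cite{AST}.

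This $R$-matrix has finite rank, by the usual quantum Frobenius computation. For $m<m'$ the defining relations give $t_{im}t_{im'}=z_{mm'}t_{im'}t_{im}$ and $t_{mj}t_{m'j}=z_{m'm}t_{m'j}t_{mj}$. So the summands of $\Delta(t_{ij})=\sum_mt_{im}\ot t_{mj}$ pairwise $\zeta$-commute, and $\Delta(t_{ij}^N)=\sum_mt_{im}^N\ot t_{mj}^N$. On $\mathbb{C}^n$, the element $l^+_{ij}$ has square zero if $i\neq j$, and is diagonal with entries $1$ and $\zeta$ if $i=j$. Thus $(l^+_{ij})^N$ acts as $\delta_{ij}$ on $\mathbb{C}^n$, and hence on all its tensor powers. So $\dim D^+\leq N^{n^2}$.

Let $\mathfrak{o}$ be the localization of $\mathbb{Z}[\zeta]$ at the prime $(\lambda)$. Its residue field is $\mathbb{F}_p$, and $\lambda^2$ divides $p$. Put $f=x^p+\lambda x$. Then $u=f'/\lambda$ is congruent to $1$ modulo $\lambda$, so it is a unit of $\mathfrak{o}[x]/(f)$. On the tensor square of $\mathfrak{o}^n\ot\mathfrak{o}[x]/(f)$ define
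\[
\hat\sR=1+r\,\hat\delta,\qquad\hat\delta=u(x_1)^{-1}\,\frac{f(x_1)-f(x_2)}{x_1-x_2}.
\]
Modulo $\lambda$ we have $\hat\delta=(x_1-x_2)^{p-1}$, so $\hat\sR$ reduces to $\sR$.

Over $\mathbb{C}$ the polynomial $f$ has $p$ distinct roots. For roots $a,b$, the value $\hat\delta(a,b)$ is $\lambda$ if $a=b$ and $0$ otherwise. So the underlying space is a sum of $p$ copies $W_a$ of $\mathbb{C}^n$, and $\hat\sR$ is $1+\lambda r$ on $W_a\ot W_a$ and the identity on $W_a\ot W_b$ for $a\neq b$. Hence $\hat\sR$ satisfies the Yang--Baxter equation. Its algebra $D^+$ is generated by $p$ commuting copies of the one considered above, so $\hat\sR$ has finite rank.

The values of $\rho$ on pairs of words in the generators are integer polynomials in the entries of the $R$-matrix. Therefore the rank cannot increase under reduction modulo $\lambda$.
\end{proof}

\subsection{A category with no reductive localization}

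Let $D$ be the Hopf algebra attached to $\sR$, and let $\N=\Rep(D)$, with its action of $G=\alpha_p$. Let $S$ be the first Frobenius kernel of $SL_n$. Since $p\nmid n$, the Lie algebra $\mathfrak{sl}_n$ is simple, so $S$ is a simple non-commutative group scheme.

\begin{proposition}
\label{Block category}
The category $\N$ is not symmetric, contains $\Rep(S)$ as a Tannakian subcategory, and has no $G$-stable tensor subcategories other than $\Vect$ and $\N$.
\end{proposition}
\begin{proof}
The double braiding of $U$ with itself is $1+(r+r_{21})(x_1-x_2)^{p-1}\neq1$, so $\N$ is not symmetric.

The generators of $D$ act $O$-linearly on $U$. So $W=U/xU$ is a $D$-module, and we let $\cS\subset\N$ be the subcategory it generates. Evaluating the first or the second leg of $\rho$ on $U$ gives $n\times n$ matrices $L^+$ and $L^-$ with entries in $O\ot D$, whose coefficients generate $D$. On $U\ot W^{\ot m}$, with factors numbered from $0$, the matrix $L^+$ acts as
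\[
\prod_{a=1}^m(1+x^{p-1}r_{0a})=1+x^{p-1}\sum_{a=1}^mr_{0a},
\]
and similarly for $L^-$. The legs of $r$ generate $\mathfrak{sl}_n$. So the image of $D$ in $\prod_m\End(W^{\ot m})$ is the restricted enveloping algebra of $\mathfrak{sl}_n$, which is the group algebra of $S$. Since $\sR$ acts trivially on $W\ot W$, the image of $\rho$ is $1\ot1$. Thus $\cS=\Rep(S)$ as a braided category.

The projection $U\to W$ corresponds to a map $U\to\Ind(W)$ of equivariant objects. Its kernel is a subspace of $xU$ stable under $d/dx$, hence zero. So $U\subset T(W)$ and $\overline{\cS}=\N$. By Lemma~\ref{saturation}(ii), all simple objects of $\N$ lie in $\cS$.

We claim that $\Ext^1_\N(\be,\be)=0$. The objects with only trivial composition factors form a $G$-stable tensor subcategory meeting $\cS$ trivially. It centralizes $\cS$ by Corollary~\ref{join}(ii), and so it centralizes $\overline{\cS}=\N$. A self-extension of $\be$ is given by an algebra map $\chi:D\to k[\epsilon]/(\epsilon^2)$ lifting the counit. Since it centralizes $U$, we have $\chi(L^+)\chi(L^-)=1$. But $L^+$ is upper triangular and $L^-$ is lower triangular. So both $\chi(L^\pm)$ are diagonal, and $\chi(L^+_{jj}L^-_{jj})=1$ for all $j$.

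For a diagonal matrix $h$, let $K(h)$ act on $O\ot U^{\ot m}$ by $\prod_a(1+h_a(x-x_a)^{p-1})$, where $h_a$ is $h$ in the $a$th factor. Then $K(h+h')=K(h)K(h')$ and
\[
L^+_{ii}=K\Big(-\sum_{j:\,i\to j}e_{jj}\Big),\qquad L^-_{ii}=K\Big(-\sum_{j:\,j\to i}e_{jj}\Big),\qquad L^+_{ii}L^-_{ii}=K(e_{ii}-1).
\]
Each sum has $p$ terms, so
\[
L^+_{ii}=\prod_{j:\,i\to j}(L^+_{jj}L^-_{jj})^{-1},\qquad L^-_{ii}=\prod_{j:\,j\to i}(L^+_{jj}L^-_{jj})^{-1}.
\]
Hence $\chi(L^\pm)=1$ and $\chi$ is the counit. This proves the claim.

A non-trivial tensor subcategory of $\N$ therefore contains a non-trivial simple object. So it meets $\cS$ non-trivially, and it contains $\cS$ because $S$ is simple. If it is $G$-stable, it contains $\overline{\cS}=\N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{depth theorem}(3)]
Put $\D=\N^G$ and $\E=\Rep(\alpha_p)\subset\D$. Suppose that $\D$ has a minimal non-trivial tensor subcategory $\F\neq\E$. By Lemma~\ref{image}, $\F$ is equivalent to its image in $\N$. That image is $G$-stable, so it is $\N$, which is not minimal. This contradiction and Proposition~\ref{Block category} show that the tensor subcategories of $\D$ are exactly $\Vect\subset\E\subset\D$. The symmetric center of $\D$ is therefore $\E$.

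Let $\B=\Z(\D)$, so that $\D\cap\D'=\E$, and let $\M$ be the localization of $\B$ at $\E$. We show that every Tannakian subcategory $\F\subset\B$ lies in $\E$.

First suppose that $\F\subset\E'$. Its image in $\M$ is Tannakian and $G$-stable. This image centralizes $\cS\subset\N\subset\M$ by Corollary~\ref{join}(ii), so it centralizes $\N$. Thus $\F\subset\D'$. Since $\D'$ is $\D$ with the reverse braiding, the same argument gives $\F\subset\D''=\D$. So $\F\subset\E$.

Now suppose that $\F\not\subset\E'$. Then neither $\F$ nor $\F'$ contains $\E$. The previous case gives $\F\cap\E'=\Vect$, and the list of subcategories of $\D$ gives $\F'\cap\D=\Vect$. By \eqref{dim join} and \eqref{dim centralizer},
\[
\FPdim(\D)\leq\frac{\FPdim(\B)}{\FPdim(\F')}=\FPdim(\F)\leq\frac{\FPdim(\B)}{\FPdim(\E')}=\FPdim(\E),
\]
which is impossible.

So $\Rad(\B)=\E$, and the only localizations of $\B$ are $\B$ and $\M$. Finally, $\cS\subset\Rad(\M)$ by Corollary~\ref{join}(ii) and Lemma~\ref{radical}. Hence neither is reductive.
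\end{proof}

\begin{remark}
Here $\M$ is also the localization at a maximal Tannakian subcategory, and $\Rad(\M)\neq\Vect$ is preserved by all its braided autoequivalences. So the weak anisotropy of the core of a fusion category \cite[Corollary 5.19]{DGNO} does not extend to finite tensor categories in any positive characteristic.
\end{remark}

\subsection{Unbounded depth in characteristic $2$}

Let $p=2$. By a {\em triangular pair} $(H,d)$ we mean a finite-dimensional local Hopf algebra $H$ with a primitive element $d$, possibly zero, such that $d^2=0$ and $1\ot1+d\ot d$ is a triangular structure on $H$. Let $\Rep(H,d)$ be the resulting symmetric category. For $H=k[d]/(d^2)$ this is the category $\mathrm{Ver}_4^+$ introduced in \cite{Ve}. We write $H^+$ for the augmentation ideal.

\begin{lemma}
\label{subquotient}
Let $\B$ be a braided tensor category containing $\Rep(H,d)$, and let $\E\subset\B$ be Tannakian. There are a normal Hopf subalgebra $K\subset H$ containing $d$ and a central Hopf subalgebra $Z\subset K$ with the following properties. The localization of $\B$ at $\E$ contains $\Rep(K/KZ^+,d)$, and an $H$-module centralizes $\E$ if and only if it is annihilated by $Z^+$.
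\end{lemma}
\begin{proof}
Decomposing an $H$-module $X$ over $k[d]$, one finds that $\id+c_{X,X}$ has rank $\binom{\dim X}{2}+\operatorname{rank}(d_X)$. In a Tannakian category this rank is $\binom{\dim X}{2}$. So $\E\cap\Rep(H,d)=\Rep(Q)$ for a Hopf quotient $\pi:H\to Q$ with $\pi(d)=0$.

Triangularity then gives $(\pi\ot\id)\Delta=(\pi\ot\id)\Delta^{op}$. Hence the left and right coinvariants of $\pi$ coincide and form a normal Hopf subalgebra $K$, which contains $d$. The de-equivariantization of $\Rep(H,d)$ by $\Rep(Q)$ is $\Rep(K,d)$, with restriction as the free module functor. By Lemma~\ref{image}, this is the image of $\Rep(H,d)$ in the crossed braided category attached to $\E$. Its grading is a bialgebra map into $K$ with central image. Take $Z$ to be that image. The claims follow from Lemma~\ref{image} and \eqref{centralizer of E}.
\end{proof}

For $x\in H$ put $\dot x=[d,x]$, so that $\ddot x=0$. Call $x$ {\em quasi-primitive} if
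\[
\Delta(x)=x\ot1+1\ot x+d\ot\dot x.
\]
For quasi-primitive $x$ and $z$, direct computation shows that $\dot x$ is primitive, that $[x,\dot z]$ is quasi-primitive with $[d,[x,\dot z]]=[\dot x,\dot z]$, and that the adjoint action of $x$ is
\begin{equation}
\label{adjoint}
\ad(x)h=[x,h]+\dot h\dot x.
\end{equation}
So $L(H)=\{\dot x\mid x\text{ is quasi-primitive}\}$ is a Lie subalgebra of the nilpotent algebra $H^+$. Let $\ell(H)$ be its derived length.

\begin{proposition}
\label{derived length}
Suppose that $\B\supset\Rep(H,d)$ and that a reductive category is obtained from $\B$ by $m$ successive localizations. Then $\ell(H)\leq2m$.
\end{proposition}
\begin{proof}
Let $m=0$. The $H$-modules that are annihilated by $d$ and centralize all Tannakian subcategories of $\B$ form a subcategory of $\Rad(\B)=\Vect$. By Lemma~\ref{subquotient}, the ideal $H^+$ is therefore generated by $d$ and the spaces $Z^+$ attached to the various $\E$. These span $H^+/(H^+)^2$, so they generate the local algebra $H$. They all commute with $d$. Hence $L(H)=0$.

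Let $m>0$, and take $K$ and $Z$ for the first localization. Put $\bar K=K/KZ^+$. By induction, $\ell(\bar K)\leq2m-2$. The kernel of $L(K)\to L(\bar K)$ consists of primitive elements mapping to zero in $\bar K$. These are coinvariant for $K\to\bar K$, so they lie in $Z$ and are central. Thus $\ell(K)\leq2m-1$.

For quasi-primitive $x,z\in H$, normality of $K$ and \eqref{adjoint} give $\dot z=\ad(z)d\in K$, and then $[x,\dot z]=\ad(x)\dot z\in K$. So $[\dot x,\dot z]\in L(K)$. Hence $[L(H),L(H)]\subset L(K)$ and $\ell(H)\leq2m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{depth theorem}(4)]
By Proposition~\ref{derived length}, it suffices to find a triangular pair with $\ell(H)>2m$ and take $\B=\Z(\Rep(H))$.

Let $N=4^m$. Let $B$ be the free algebra on $x_1,y_1,\dots,x_N,y_N$, with $d$ acting by the derivation $\dot x_i=y_i$, $\dot y_i=0$. Declaring the generators primitive of degree $1$ makes $B$ a cocommutative graded Hopf algebra in $\mathrm{Ver}_4^+$. Its graded dual $B^\vee$ is a shuffle algebra in $\mathrm{Ver}_4^+$ and is commutative there, that is, $ab=ba+\dot b\dot a$.

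If $b\in B^\vee$ is homogeneous of positive degree and $\dot b=0$, then $b$ is central. Moreover $b^2=0$, because the shuffles cancel in pairs under the exchange of the two blocks, which fixes $b\ot b$. For any homogeneous $a$ of positive degree this applies to $b=\dot a$, and then to $b=a^2$. So $\dot a^2=0$ and $a^4=0$.

It follows that the components of $B^\vee$ of degree at most $N$ generate a finite-dimensional Hopf subalgebra. Its dual $\bar B$ is a graded Hopf quotient of $B$ that agrees with $B$ in degrees at most $N$. Let $H=\bar B\,\#\,k[d]/(d^2)$ be the bosonization. Then $(H,d)$ is a triangular pair and the $x_i$ are quasi-primitive, so $y_1,\dots,y_N\in L(H)$. The balanced iterated commutator of $y_1,\dots,y_N$ lies in the $2m$th derived subalgebra of $L(H)$. It has degree $N$ and is non-zero in $B$, so it is non-zero in $H$. Thus $\ell(H)>2m$.
\end{proof}

\end{document}
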